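\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,url}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of intrinsic ergodicity]{Intrinsic ergodicity beyond specification:\\ a proof by one weighted count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Climenhaga--Thompson criterion for a shift space to have a unique measure of maximal entropy, including the equidistribution of periodic points. Two ergodic measures of maximal entropy define a weighted count of pairs of words. Jensen's inequality bounds this count from below, gluing bounds it from above, and the two bounds are incompatible. The proof needs no Gibbs property, no estimate for sets of positive measure, and no selection of typical words.
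\end{abstract}
\maketitle

\section{Introduction}

This paper concerns shift spaces that are \emph{intrinsically ergodic}, meaning that they carry exactly one measure of maximal entropy (\emph{mme}). Transitive shifts of finite type have this property by a theorem of Parry~\cite{Pa}, and shifts with specification have it by a theorem of Bowen~\cite{Bo}. Climenhaga and Thompson~\cite[Theorem C]{CT} showed that specification is needed only on a collection of good words, provided that every word becomes good once a prefix and a suffix are removed, and that these prefixes and suffixes have less than full entropy. They used this to treat the subshift factors of $\beta$-shifts and $S$-gap shifts. Our purpose is to give a short proof of their criterion, which is stated below as Theorem~\ref{thm:main}.

The earlier proofs known to us follow one of two routes. The first is Bowen's, and is taken in~\cite{CT} and in the survey~\cite{CT21}. One constructs an mme, establishes a Gibbs property for it, proves that it is ergodic, and rules out a singular mme by counting the words in sets of positive measure. Pacifico, Yang and Yang~\cite{PYY} refined this route so that it uses specification on the good collection alone. As a consequence the third hypothesis of~\cite{CT} is known to be superfluous; according to~\cite{GPR}, this was pointed out by Climenhaga.

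The second route starts from two ergodic mmes and manufactures too many words by switching from one to the other. It appears in a note of Climenhaga~\cite{Cl} and in the work of Pavlov~\cite{Pav16,Pav19}, and T.~Wang and W.~Wu extended it to flows with decompositions (see~\cite[\S2]{LWW}). In~\cite{Pav19}, the closest predecessor of our argument, the two measures are separated by disjoint compact sets. The maximal ergodic theorem then supplies two collections of orbit segments that cannot overlap much, and these collections are shown to be large. A randomly placed switch, detected by orbit averages and analysed through Shannon entropy, also occurs in the work of Lin and Tian on surface diffeomorphisms~\cite{LT}.\footnote{We know~\cite{Cl} and the work of Wang and Wu mainly through later accounts, and~\cite{LT} only in part.}

We take the idea of switching from this second route, and the bound in Lemma~\ref{lem:count} from~\cite{CT}. What we add is a way to carry out the switch without choosing any special sets of points or words. Write $h$ for the topological entropy, and suppose that two ergodic mmes give different frequencies $a$ and $b$ to some word. Follow the first measure for $k$ steps and the second for $n-k$ steps. Each of the $n+1$ choices of $k$ should give about $e^{nh}$ words. In these, the chosen word occurs about $ka+(n-k)b$ times, which reveals $k$ up to an error $o(n)$. But there are only $O(e^{nh})$ words of length $n$ in all.

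To turn this into a proof, we count \emph{all} pairs of words, with a weight that decays exponentially in the deviation from $ka+(n-k)b$. The lower bound is then a single use of Jensen's inequality, which replaces both the selection of typical words and the estimate for sets of positive measure. The weight varies so slowly that deleting prefixes and suffixes costs only a convergent series. Thus the uniqueness proof has no need for the filtration $\GGG(M)$ of~\cite{CT} either.

Definitions and statements are in \S\ref{sec:defs}. The whole proof of Theorem~\ref{thm:main} is in \S\ref{sec:proof}. In \S\ref{sec:pairs}, which is not needed for that theorem, we show that it is enough to be able to glue two words.

\section{Definitions and statement of result}\label{sec:defs}

\subsection{Languages and entropy}

Let $(X,\sigma)$ be a non-empty one- or two-sided shift space on a finite alphabet. Its \emph{language} $\LLL$ is the set of finite words, including the empty word, that occur in points of $X$. We write $|w|$ for the length of $w$, and $[w]$ for the set of $z\in X$ with $z_1\cdots z_{|w|}=w$. For $\DDD\subset\LLL$, let $\DDD_n$ be the set of words of length $n$ in $\DDD$ (empty if $n<0$), and put
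\[
h(\DDD)=\limsup_{n\to\infty}\frac1n\log\#\DDD_n .
\]
The topological entropy is $h=h(\LLL)=\lim\frac1n\log\#\LLL_n=\inf\frac1n\log\#\LLL_n$. For an invariant probability measure $\mu$, put
\[
H_\mu(n)=-\sum_{w\in\LLL_n}\mu[w]\log\mu[w].
\]
Besides Birkhoff's ergodic theorem, we use three textbook facts from~\cite[Chapters 4, 8 and 9]{Wa}.

\begin{enumerate}[(F1)]
\item The sequence $H_\mu(n)$ is non-decreasing and subadditive, and the entropy of $\mu$ is $h_\mu=\inf_{n\ge1}H_\mu(n)/n$.
\item Every $\mu$ has $h_\mu\le h$. The measures with $h_\mu=h$ (the mmes) form a non-empty compact convex set whose extreme points are ergodic. Hence a shift that is not intrinsically ergodic has two distinct ergodic mmes.
\item (Jensen's inequality.) For a probability vector $(\pi_i)$ and real numbers $f_i$, both indexed by a finite set,
\[
\log\sum_i e^{-f_i}\ \ge\ -\sum_i\pi_i\log\pi_i-\sum_i\pi_if_i .
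\]
\end{enumerate}

\subsection{Specification properties}

Following~\cite{CT}, we consider three properties of a collection $\GGG\subset\LLL$, each relative to an integer $t\ge0$.

\begin{description}
\item[(W)] Any $w^1,\dots,w^m\in\GGG$ can be joined into a word $w=w^1c^1w^2\cdots c^{m-1}w^m\in\LLL$ with $|c^i|\le t$ for every $i$.
\item[(S)] The same holds with $|c^i|=t$ for every $i$.
\item[(Per)] Property (S) holds, and $w$ can be chosen so that $[w]$ contains a point of period $|w|+t$.
\end{description}
Each property implies the one listed before it.

\subsection{Statement of results}

A \emph{decomposition} $\LLL=\CCC^p\GGG\CCC^s$ consists of three subsets of $\LLL$ such that every word of $\LLL$ has the form $pus$ with $p\in\CCC^p$, $u\in\GGG$ and $s\in\CCC^s$. Let $\Per(n)$ be the set of $z\in X$ with $\sigma^kz=z$ for some $1\le k\le n$. When this set is non-empty, put
\[
\mu_n=\frac1{\#\Per(n)}\sum_{z\in\Per(n)}\delta_z .
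\]

\begin{thma}\label{thm:main}
Suppose that the language of $X$ has a decomposition $\LLL=\CCC^p\GGG\CCC^s$ such that
\begin{enumerate}[\upshape(I)]
\item $\GGG$ has property \textup{(W)};
\item $h(\CCC^p\cup\CCC^s)<h$.
\end{enumerate}
Then $X$ has a unique mme. If moreover $\GGG$ has property \textup{(Per)}, then $\mu_n$ converges to this measure in the weak* topology.
\end{thma}

\begin{remark}
This contains~\cite[Theorem C]{CT}. That theorem assumes (S) in place of (W), and also a condition (III) on extending words to good words, which we never use. As explained in the introduction, neither of these relaxations is new.
\end{remark}

The method also works under a weaker gluing hypothesis. For $\GGG=\LLL$, two-word gluing was already treated in~\cite{Pav19}, following a suggestion of Buzzi and Crovisier.

\begin{proposition}\label{prop:pairs}
Theorem~\ref{thm:main} remains true if \textup{(W)} is assumed only for $m=2$, and \textup{(Per)} only for $m=1$.
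\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We add the empty word to each of $\CCC^p$, $\GGG$ and $\CCC^s$. This does not affect (I) or (II), and (Per) will be applied only to non-empty words. Write $\CCC=\CCC^p\cup\CCC^s$. By (II) we can fix $\eta_0\in(0,1]$ with $h(\CCC)<h-\eta_0$, so that
\begin{equation}\label{eqn:R}
R:=\sum_{p\in\CCC}e^{-(h-\eta_0)|p|}<\infty .
\end{equation}

\subsection{A uniform bound on the number of words}

\begin{lemma}\label{lem:count}
There is $K$ such that $\#\LLL_n\le Ke^{nh}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Join $m$ words of $\GGG_n$ using (W), and extend the result on the right to length $m(n+t)$. The resulting word and the lengths of the connecting words determine the original $m$ words, so $(\#\GGG_n)^m\le(t+1)^m\,\#\LLL_{m(n+t)}$. Taking $m$th roots and letting $m\to\infty$ gives $\#\GGG_n\le(t+1)e^{(n+t)h}$. By the decomposition and~\eqref{eqn:R},
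\begin{equation}\label{eqn:decomp}
\#\LLL_n\le\sum_{p,s\in\CCC}\#\GGG_{n-|p|-|s|}\le(t+1)e^{th}R^2e^{nh}.\qedhere
\end{equation}
\end{proof}

\subsection{A weighted count of pairs of words}\label{sec:weight}

Suppose that $X$ is not intrinsically ergodic. By (F2) it has ergodic mmes $\mu\ne\nu$. Choose a word $\xi$, of length $r$ say, for which $a:=\mu[\xi]$ and $b:=\nu[\xi]$ differ. Let $F(w)$ be the number of occurrences of $\xi$ in $w$, overlaps allowed. Given $n\ge1$ and $\eta>0$, put $\theta_k=ka+(n-k)b$ and
\[
Z_n(\eta)=\sum_{k=0}^n\ \sum_{x\in\LLL_k}\ \sum_{y\in\LLL_{n-k}}e^{-\eta\,|F(x)+F(y)-\theta_k|}.
\]

\begin{lemma}\label{lem:lower}
There is a sequence $\eps_n\to0$ such that $Z_n(\eta)\ge n\,e^{nh-\eta n\eps_n}$ for all $n\ge1$ and $\eta>0$.
\end{lemma}

\begin{proof}
For $z\in X$, the number $F(z_1\cdots z_k)$ is within $r$ of $\sum_{i=0}^{k-1}\mathbf 1_{[\xi]}(\sigma^iz)$. By the ergodic theorem and bounded convergence, the quantities
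\[
D_\mu(k)=\sum_{x\in\LLL_k}\mu[x]\,|F(x)-ka|,\qquad
D_\nu(k)=\sum_{y\in\LLL_k}\nu[y]\,|F(y)-kb|
\]
are therefore $o(k)$. Hence $\eps_n:=\frac1n\max_{0\le k\le n}\big(D_\mu(k)+D_\nu(n-k)\big)$ tends to $0$.

Fix $k$, and apply (F3) to the probability vector $\mu[x]\,\nu[y]$ on $\LLL_k\times\LLL_{n-k}$. Its entropy is $H_\mu(k)+H_\nu(n-k)$, which is at least $nh$ by (F1). It gives $|F(x)+F(y)-\theta_k|$ a mean of at most $n\eps_n$. So each $k$ contributes at least $e^{nh-\eta n\eps_n}$ to $Z_n(\eta)$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $C>0$ such that $Z_n(\eta)\le Ce^{nh}/\eta$ for all $n\ge1$ and $0<\eta\le\eta_0$.
\end{lemma}

\begin{proof}
For each triple $(k,x,y)$ in the sum, choose decompositions $x=pus$ and $y=p'vs'$, and use (W) to choose $w=ucv\in\LLL$ with $|c|\le t$. The map
\begin{equation}\label{eqn:code}
(k,x,y)\longmapsto(p,s,p',s',w,k)
\end{equation}
is injective, because $u$ consists of the first $k-|p|-|s|$ letters of $w$, and $v$ of the last $n-k-|p'|-|s'|$ letters. Write $d=|p|+|s|+|p'|+|s'|$, so that $n-d\le|w|\le n-d+t$.

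An occurrence of $\xi$ in $x$ that is not inside $u$ must begin in $p$ or end in $s$, and likewise for $y$. An occurrence in $w$ that is inside neither $u$ nor $v$ must begin in $c$ or in the last $r-1$ letters of $u$. Comparing both $F(x)+F(y)$ and $F(w)$ with $F(u)+F(v)$, we get $|F(x)+F(y)-F(w)|\le d+t+r$. Thus the term of $Z_n(\eta)$ indexed by $(k,x,y)$ is at most
\[
e^{\eta_0(d+t+r)}\,e^{-\eta|F(w)-\theta_k|}.
\]

We sum this bound first over $k$, then over $w$, and then over $p,s,p',s'$. The numbers $\theta_k$ form an arithmetic progression with spacing $\delta=|a-b|\in(0,1]$. Since $\eta\delta\le1$, every $w$ satisfies
\[
\sum_{k=0}^ne^{-\eta|F(w)-\theta_k|}\le2\sum_{j\ge0}e^{-\eta\delta j}\le\frac4{\eta\delta}.
\]
By Lemma~\ref{lem:count}, there are at most $(t+1)Ke^{(n-d+t)h}$ possible words $w$ for given $p,s,p',s'$. Therefore
\begin{align*}
Z_n(\eta)&\le\frac{4(t+1)K}{\eta\delta}\sum_{p,s,p',s'\in\CCC}e^{(n-d+t)h}\,e^{\eta_0(d+t+r)}\\
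&=\frac{4(t+1)Ke^{th+\eta_0(t+r)}R^4}{\delta}\cdot\frac{e^{nh}}{\eta}.\qedhere
\end{align*}
\end{proof}

\subsection{Contradiction if there are two mmes}

Take $\eta=2C/n$, which is at most $\eta_0$ for large $n$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $e^{-2C\eps_n}\le\frac12$ for all large $n$. This is impossible because $\eps_n\to0$, so the mme is unique.

\subsection{Characterisation by periodic orbits}

Now assume (Per), and write $P_n=\#\Per(n)$. The remaining argument is of a standard kind, and we give it in full. By (Per) with $m=1$, the cylinder of each word in $\GGG_j$ contains a point of period $j+t$. Hence $\#\GGG_j\le P_{n+t}$ for $1\le j\le n$.

Using~\eqref{eqn:R}, choose $M$ so that the sum of $Ke^{-h(|p|+|s|)}$ over $p,s\in\CCC$ with $|p|+|s|>M$ is at most $\frac12$. Let $Q$ be the finite number of remaining pairs $(p,s)$. For $n>M$, the first inequality in~\eqref{eqn:decomp} and Lemma~\ref{lem:count} give
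\[
e^{nh}\le\#\LLL_n\le QP_{n+t}+\tfrac12e^{nh}.
\]
It follows that $\liminf\frac1n\log P_n\ge h$.

Each $\mu_n$ is invariant, since $\sigma$ permutes $\Per(n)$. A point of period $k\le n$ is determined by $k$ and its coordinates $1,\dots,n$, so $\mu_n[w]\le n/P_n$ for all $w\in\LLL_n$. For every $q\ge1$, (F1) now gives
\[
\lceil n/q\rceil\,H_{\mu_n}(q)\ge H_{\mu_n}(n)\ge\log(P_n/n).
\]
Divide by $n$ and pass to the limit along a subsequence on which $\mu_n$ converges, say to $\lambda$. Cylinders are open and closed, so we obtain $H_\lambda(q)/q\ge h$ for every $q$. Thus every limit point $\lambda$ is an mme. By uniqueness and compactness, $\mu_n$ converges to the mme. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:pairs}}\label{sec:pairs}

In \S\ref{sec:proof} we used (Per) only with $m=1$, and we joined more than two words only to bound $\#\GGG_n$ in Lemma~\ref{lem:count}. So it suffices to derive the conclusion of that lemma from the case $m=2$ of (W).

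Put $\ell_n=e^{-nh}\#\LLL_n$ and $B=(t+1)e^{th}R^4$. For fixed $k$, the injection~\eqref{eqn:code}, whose construction did not use Lemma~\ref{lem:count}, gives
\[
\ell_k\,\ell_{n-k}\le e^{-nh}\sum_{p,s,p',s'\in\CCC}\ \sum_{j=n-d}^{n-d+t}\#\LLL_j\le B\max_{0\le j\le n+t}\ell_j .
\]
Hence the numbers $A_n=B^{-1}\max_{0\le j\le n}\ell_j$ satisfy $A_n^2\le A_{2n+t}$. By iteration,
\[
2^i\log A_n\le\log A_{2^i(n+t)-t}\qquad(n\ge1,\ i\ge0).
\]
By the definition of $h$, the right-hand side is $o(2^i)$ as $i\to\infty$. So $A_n\le1$ for all $n\ge1$, and Lemma~\ref{lem:count} holds with $K=B$.\qed

\end{document}
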